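\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\ep{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Domains of attraction of epidemic waves]{The domains of attraction of travelling waves in epidemic models with nonlocal dispersal and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral equation of Diekmann and Thieme for the spatial spread of an epidemic. It contains the Kermack--McKendrick model with infection age, and the degenerate model in which infectious agents disperse nonlocally while infected humans do not move. In one dimension we determine the domain of attraction of every travelling wave: a solution converges to the wave of speed $c$ if and only if its front has asymptotic speed $c$, and this happens if and only if the initial outbreak has the corresponding logarithmic decay rate. This extends Bramson's theorem on the Fisher--KPP equation to models without a zero number principle. In every dimension, an outbreak spreading from a convex set converges to the slowest planar wave. The main tool is a Harnack inequality which compares a solution with its own translates.
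\end{abstract}

\maketitle

\section{Introduction}

An epidemic entering a new territory is expected to advance as a wave of fixed shape. In this paper we decide when it does so, and which wave it selects, for a classical family of models in which infection acts at a distance and after a delay.

These models go back to Diekmann \cite{D78} and Thieme \cite{T77}. Let $S(t,x)$ be the density of susceptibles, initially a constant $S_0$, and let $k(\tau,y)$ be the infectivity exerted at displacement $y$ by an individual infected $\tau$ time units earlier. Then $u=\ln(S_0/S)$ satisfies
\begin{equation}\label{DT}
u(t,x)=F(t,x)+\int_{(0,t]\times\R^N}G\big(u(t-\tau,x-y)\big)A(d\tau,dy),\quad t\ge0,\ x\in\R^N,
\end{equation}
where $G(u)=1-e^{-u}$, $A=S_0k\,d\tau dy$, and $F$ is the cumulative effect of the initial outbreak.

A second source of \eqref{DT} is the cholera model of Capasso and Paveri-Fontana \cite{CP}. When the agents $U$ disperse nonlocally and the infected humans $V$ are immobile, it reads
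\begin{equation}\label{sys}
\begin{cases}
U_t=d(J*U-U)-aU+pV,&t>0,\ x\in\R^N,\\
V_t=-bV+g(U),&t>0,\ x\in\R^N,
\end{cases}
\end{equation}
with positive constants $a,b,d,p$. Zhao, Zhang, Li and Du \cite{ZZLD} proved a spreading-vanishing dichotomy for \eqref{sys} on an interval with free boundaries. They remove the immobile component by solving its equation for each fixed $x$. A scalar problem of Fisher--KPP type remains, and they control it by two facts: $g(s)$ increases and $g(s)/s$ decreases. The shape of the front is not considered there. Removing $V$ in the same way along the whole trajectory turns \eqref{sys} into \eqref{DT} (see \cite{TZ} for earlier reductions of this kind), and we use the same two facts to compare a solution with its translates.

It has been known since the 1970s that \eqref{DT} has a travelling wave for every speed above a minimal speed $c_*$, and that localised outbreaks spread at speed $c_*$ \cite{D78,D79,T79}; see also \cite{TZ}. Uniqueness of the waves was studied in \cite{DK,AGT}. These results do not say whether a given solution approaches a wave.

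For the equation $u_t=u_{xx}+u(1-u)$ this question was answered completely by Bramson \cite{Br}, following Uchiyama \cite{U}; see also Lau \cite{Lau}. He found necessary and sufficient conditions on the initial function for convergence to each wave. Berestycki, Penington and Tough \cite{BPT} recently characterised convergence to the slowest wave for a free boundary problem driven by Brownian motion. Such proofs use the fact that the number of intersections of two solutions cannot increase. This fails for general kernels and for equations with memory.

The nonlocal results we know of concern special kernels or initial functions with prescribed behaviour at infinity; see Lui \cite{Lui}, A\"{\i}d\'ekon \cite{Ai}, Graham \cite{Gr} and Roquejoffre \cite{Ro}. For the model with infection age, Faye, Roquejoffre and Zhang \cite{FRZ} have recently located the level sets up to a bounded error. To our knowledge, the domains of attraction of the waves have not been determined for \eqref{DT}, for \eqref{sys}, or for the nonlocal Fisher--KPP equation with a general kernel. We determine them here.

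Write
\[
L(\lambda,\nu):=\int e^{\lambda y_1-\nu\tau}A(d\tau,dy).
\]
We make the following assumptions.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{(A1):}] $A$ is a finite positive measure on $(0,\infty)\times\R^N$ with mass $R_0>1$. It is invariant under orthogonal maps of $y$, has a nonzero absolutely continuous part, and does not charge the planes $\{y_1=v\tau\}$, $v>0$.
\item[\textbf{(A2):}] The set $\Lambda$ of $\lambda>0$ for which $L(\lambda,\cdot)\not\equiv\infty$ is nonempty, and for each $\lambda\in\Lambda$ there is $\nu$ with $1<L(\lambda,\nu)<\infty$.
\item[\textbf{(G):}] $G\in C([0,\infty))$ is strictly increasing, $G(0)=0$, $G(s)/s$ is strictly decreasing with limit $1$ at $s=0$, and $R_0G(u^*)=u^*$ for some $u^*>0$.
\end{enumerate}
If $A=H(\tau)k_0(y)\,d\tau dy$, then (A2) only asks that $k_0$ have one finite exponential moment.

For $\lambda\in\Lambda\cup\{0\}$ let $\nu(\lambda)$ be the root of $L(\lambda,\nu)=1$, and put $\nu(\lambda)=\infty$ for all other $\lambda>0$. By Lemma \ref{nu} below, $c(\lambda):=\nu(\lambda)/\lambda$ has a minimum $c_*>0$. If $\lambda_*$ is the smallest minimiser, each $c\ge c_*$ equals $c(\lambda_c)$ for exactly one $\lambda_c\in(0,\lambda_*]$.

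We extend $u$ and $F$ by zero to $t<0$, and write $B_\rho(z)$ for balls in $\R^{1+N}$. The forcing is assumed to come from an initial outbreak $f$ in the following sense.
\begin{enumerate}[leftmargin=3em]
\item[\textbf{(F):}] $F(t,x)$ and $f(x)\not\equiv0$ are bounded nonnegative Borel functions, and for some $C,\rho>0$,
\[
f(x)\le C\int_{B_\rho(0,x)}F(z)\,dz,\qquad F(t,x)\le(\Pi_t*f)(x).
\]
Here $(\Pi_t)_{t\ge0}$ is a bounded tight family of orthogonally invariant measures on $\R^N$, and for each $\lambda\in(0,\lambda_*]$ there are $C_\lambda,\gamma_\lambda>0$ with $\int e^{\lambda y_1}\Pi_t(dy)\le C_\lambda e^{(\nu(\lambda)-\gamma_\lambda)t}$.
\end{enumerate}
Any bounded $F\geq 0$ with bounded spatial support that is not a.e.\ zero satisfies (F), with $f$ the indicator of a ball and $\Pi_t$ a multiple of $\delta_0$. In the Kermack--McKendrick model with $k=H(\tau)k_0(y)$ and a bounded density $i_0$ of newly infected individuals, $F=(\int_0^tH)\,k_0*i_0$. Then (F) holds with $f=k_0*i_0$ for every nontrivial $i_0$, provided $k_0$ is bounded and is either compactly supported or radially nonincreasing.

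A \emph{wave of speed $c$} is a continuous nonincreasing function $\phi$ with
\begin{equation}\label{wave}
\phi(\xi)=\int G\big(\phi(\xi-y_1+c\tau)\big)A(d\tau,dy),\qquad\phi(-\infty)=u^*,\quad\phi(+\infty)=0.
\end{equation}
We assume (A1), (A2) and (G) throughout. Our first theorem is known under further hypotheses \cite{D78,DK,TZ,AGT}, but we need it in the present generality.

\begin{theorem}[Travelling waves]\label{thmW}
There is no wave of speed $c<c_*$. For each $c\ge c_*$ there is exactly one wave $\phi_c$ with $\phi_c(0)=u^*/2$, and it is strictly decreasing.
\end{theorem}

The main results are the next two theorems.

\begin{theorem}[Domains of attraction]\label{thmD}
Let $N=1$, assume {\rm(F)}, and let $u$ solve \eqref{DT}. Put
\[
X(t):=\sup\{x:u(t,x)\ge u^*/2\},\qquad\bar f(x):=\sup_{y\ge x}f(y).
\]
For each $c\ge c_*$ the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] $u$ converges to the wave of speed $c$: $X(t)$ is finite for large $t$, $X(t+s)-X(t)\to cs$ locally uniformly in $s$, and
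\[
\lim_{t\to\infty}\ \sup_{x\ge\sqrt t}\big|u(t,x)-\phi_c(x-X(t))\big|=0.
\]
\item[{\rm(ii)}] $\lim_{t\to\infty}X(t)/t=c$.
\item[{\rm(iii)}] The initial outbreak satisfies
\[
\limsup_{x\to\infty}\frac{\ln\bar f(x)}x\le-\lambda_*\ \text{ if }c=c_*,\qquad
\lim_{x\to\infty}\frac{\ln\bar f(x)}x=-\lambda_c\ \text{ if }c>c_*.
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Convergence in every dimension]\label{thmN}
Let $N\ge1$, assume {\rm(F)}, and let $\Omega\ne\R^N$ be a nonempty closed convex set, possibly a point. Suppose that $\inf_\Omega f>0$ and that $f(x)\le C_\lambda e^{-\lambda\,{\rm dist}(x,\Omega)}$ for every $\lambda\in(0,\lambda_*)$. For $\xi\in\partial\Omega$ and an outward unit normal $e$ at $\xi$, put $X(t):=\sup\{r:u(t,\xi+re)\ge u^*/2\}$. Then as $t\to\infty$, uniformly in $(\xi,e)$,
\[
\frac{X(t)}t\to c_*,\qquad\sup_{r\ge\sqrt t}\big|u(t,\xi+re)-\phi_{c_*}(r-X(t))\big|\to0,
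\]
and $u(t+s,\xi+X(t)e+y)\to\phi_{c_*}(y\cdot e-c_*s)$ locally uniformly in $(s,y)$.
\end{theorem}

\begin{corollary}[The degenerate system]\label{cor}
Let $J$ be a radial probability density with a finite exponential moment. Let $g\in C^1([0,\infty))$ satisfy $g(0)=0$ and $g'>0$, with $g(s)/s$ strictly decreasing and
\[
\lim_{s\to\infty}g(s)/s<ab/p<g'(0).
\]
Let $U_0,V_0\ge0$ be bounded Borel initial functions, and suppose that $f:=U_0+V_0\not\equiv0$ satisfies $f(x)\le C\int_{|y|<\rho}f(x+y)\,dy$ for some $C,\rho>0$. Then Theorems \ref{thmD} and \ref{thmN} apply to the solution of \eqref{sys}, with $u=U$ and with $\nu(\lambda)$ the larger root of
\[
(\nu+b)\Big(\nu+a+d-d\int e^{\lambda y_1}J(y)\,dy\Big)=pg'(0).
\]
When $U$ converges to $\phi_c$, $V$ converges in the same sense to $\int_0^\infty e^{-bs}g(\phi_c(\cdot+cs))\,ds$.
\end{corollary}

The condition on $f$ in the corollary only excludes thin spikes, which nonlocal dispersal does not smooth out. It holds for all nontrivial compactly supported continuous data and, when $N=1$, for all monotone data.

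\begin{remark}{\rm
We do not require $G(s)=s+O(s^{1+\alpha})$, and $\lambda_*$ may be the endpoint of $\Lambda$. The function $\sqrt t$ may be replaced by any function tending to infinity. Since \eqref{DT} has memory, we include the increments of $X$ in the definition of convergence. We do not obtain an expansion of $X(t)$ beyond the first order.}
\end{remark}

\begin{remark}{\rm
Consider $u_t=d(J*u-u)+g(u)$ or $u_t=\Delta u+g(u)$, where $g\in C^1$, $g(0)=g(1)=0$ and $g(s)/s$ is strictly decreasing. Duhamel's formula gives \eqref{DT} with $G(s)=(Ms+g(s))/(M+g'(0))$ on the range of $u$, for large $M$. So the theorems apply to these equations too. For the second one, Hamel and Rossi \cite{HR} proved that solutions spreading from convex sets become locally one-dimensional. Theorem \ref{thmN} also identifies the profile.}
\end{remark}

The new step is Lemma \ref{harnack}. It shows that near the front, at large times,
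\[
u(t+s,x+y)\ge\min\{1,e^{-\lambda_c(y_1-cs)}\}\,u(t,x)-o(1)
\]
for bounded shifts $(s,y)$ of either sign. Every limit at the front is then a monotone function of $y_1-cs$. The proof uses the geometric mean of $u$ and an exponential as an upper solution. It was suggested by Kakutani's use of Hellinger integrals \cite{Ka} and by the entropy criterion for the Liouville property of random walks \cite{KV}. The lower bounds in Section 2 adapt standard arguments, namely Cram\'er's change of measure and an iteration as in \cite{D79,W}.

Section 2 solves \eqref{DT} and estimates the rate of spreading. Section 3 contains the Harnack inequality and the proofs of the results above.

\section{Global existence and spreading estimates}

We write $z=(t,x)$ and $\zeta=(\tau,y)$, and use convolution on $\R^{1+N}$, so that \eqref{DT} reads $u=F+A*G(u)$. By symmetry, $e^{\lambda y_1}$ may be replaced by $\cosh(\lambda y_1)$ in the definition of $L$. Hence $L$ is increasing in $\lambda\ge0$, strictly so where it is finite.

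\begin{lemma}\label{nu}
The function $\nu$ is convex, lower semicontinuous, positive, and strictly increasing where finite. The function $c(\lambda)$ attains its minimum, and decreases continuously and strictly from $\infty$ to $c_*$ on $(0,\lambda_*]$. On $(0,\lambda_*)$, $\nu$ is differentiable and $0\le\nu'(\lambda)<c(\lambda)$. Finally, $A(\{y_1>v\tau\})>0$ for $0\le v<c_*$.
\end{lemma}

\begin{proof}
The epigraph of $\nu$ is $\{L\le1\}$, which is convex by H\"older's inequality and closed by Fatou's lemma. Also $\nu(0)>0$ since $R_0>1$, and the monotonicity of $\nu$ follows from that of $L$. In particular $c(0+)=\infty$.

Let $v_\infty\in(0,\infty]$ be the essential supremum of $y_1/\tau$ under $A$. If $v<v_\infty$, then $L(\lambda,\lambda v)\to\infty$ as $\lambda\to\infty$, so $\liminf_{\lambda\to\infty}c(\lambda)\ge v_\infty$. If $v_\infty<\infty$, then $L(\lambda,\lambda v_\infty)\to0$ by (A1), so $c(\lambda)<v_\infty$ for large $\lambda$. In all cases the minimum is attained and $c_*<v_\infty$, which also proves the last assertion.

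For $\lambda<\lambda_*$, the convex function $\lambda'\mapsto\nu(\lambda')-c(\lambda)\lambda'$ vanishes at $\lambda$ and is negative at $\lambda_*$. This gives the strict monotonicity of $c$ and, once $\nu$ is differentiable, $\nu'(\lambda)<c(\lambda)$. Continuity follows from convexity and lower semicontinuity. By (A2) and the convexity of $\{L<\infty\}$, $L$ is finite near $(\lambda,\nu(\lambda))$, so the implicit function theorem gives differentiability.
\end{proof}

\begin{lemma}\label{exist}
Let $F\ge0$ be a bounded Borel function.
\begin{itemize}
\item[{\rm(i)}] If $w\ge0$ is bounded, vanishes for $t<0$, and $w\le A^{*k}*w$ for some $k\geq1$, then $w=0$.
\item[{\rm(ii)}] Equation \eqref{DT} has a unique bounded solution $u\ge0$. Its bound depends on $F$ only through $\|F\|_\infty$.
\item[{\rm(iii)}] If $F\le\sum_iC_ie^{-\lambda_ix_1+\nu_it}$, a finite sum with $\lambda_i\geq0$ and $\nu_i>\nu(\lambda_i)$, then
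\[
u\le\sum_i\frac{C_i}{1-L(\lambda_i,\nu_i)}\,e^{-\lambda_ix_1+\nu_it}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For $\nu>\nu(0)$ we have $A^{*n}(\{\tau\le t\})\le e^{\nu t}L(0,\nu)^n\to0$, and (i) follows by iteration. By (G), every large constant $M$ satisfies $\|F\|_\infty+R_0G(M)\le M$, so monotone iteration from $0$ gives a bounded solution. Moreover $0\le G(s')-G(s)\le s'-s$ for $s\le s'$, so (i) gives uniqueness. Iterating $u\le F+A*u$ gives $u\le\sum_{j\ge0}A^{*j}*F$, and hence (iii).
\end{proof}

The next lemma is standard; part (ii) is a form of Ornstein's theorem \cite{Or}.

\begin{lemma}\label{smooth}
Let $Q$ be a finite positive measure on $\R^{1+N}$ with a nonzero absolutely continuous part, and let $\rho>0$.
\begin{itemize}
\item[{\rm(i)}] Some power $Q^{*k}$ dominates a positive multiple of Lebesgue measure on some ball of radius $\rho$.
\item[{\rm(ii)}] If $Q$ has mass $1$, then $|Q^{*k}(E+\sigma)-Q^{*k}(E)|\to0$ as $k\to\infty$, uniformly over Borel sets $E$ and $|\sigma|\le\rho$.
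\end{itemize}
\end{lemma}

\begin{proof}
$Q$ dominates a nonzero bounded density, whose convolution square is continuous. Hence $Q^{*2}\ge\beta\Upsilon$, where $\beta>0$ and $\Upsilon$ is the uniform law on a cube. Taking powers gives (i).

In case (ii), $Q^{*k}$ is a mixture of laws $\Upsilon^{*j}*Q_j$, where $j$ is binomial with parameters $\lfloor k/2\rfloor$ and $\beta$. The density of $\Upsilon^{*j}$ is a product of unimodal densities whose maxima tend to $0$. Since $\int|h(\cdot+s)-h|\le2|s|\max h$ for unimodal $h$, (ii) follows.
\end{proof}

By an \emph{upper solution} we mean a bounded Borel function $u\ge0$ on $\R^{1+N}$ with $u\ge A*G(u)$. For every $k\geq1$ and $\ep\in(0,1)$ there is $\delta>0$ such that all upper solutions satisfy
\begin{equation}\label{iter}
u\ge(1-\ep)A^{*k}*\min\{u,\delta\}.
\end{equation}
Indeed, choose $\delta$ so that $G(s)\ge(1-\ep)^{1/k}s$ on $[0,R_0^k\delta]$, and iterate $k$ times.

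\begin{lemma}\label{growth}
Let $v\ge0$ and $r>0$ satisfy $\nu(\lambda)>\lambda v+r$ for all $\lambda\ge0$, and let $\ep>0$. There are $\delta>0$ and $(\tau,y)$, with $\tau>0$ and $|y-v\tau e_1|\le\ep\tau$, such that for every upper solution $u$ the function $m(z):=\int_{B_1(z)}\min\{u,\delta\}$ satisfies
\[
m(z+(\tau,y'))\ge\min\{\delta|B_1|,\ e^{r\tau}m(z)\}\quad\text{whenever }|y'|=|y|.
\]
\end{lemma}

\begin{proof}
Let $A_n$ be the restriction of $A$ to $B_n(0)$. For $q\in\R^N$, symmetry gives
\[
M_n(q):=\int e^{q\cdot(y-v\tau e_1)-r\tau}dA_n\ge\int e^{|q|(y_1-v\tau)-r\tau}dA_n=:h_n(|q|).
\]
Since $v<c_*$, Lemma \ref{nu} shows that $h_n(\lambda)\to\infty$ as $\lambda\to\infty$ when $n$ is large. The compact sets $\{\lambda\ge0:h_n(\lambda)\le1\}$ decrease in $n$, and their intersection is empty because $L(\lambda,\lambda v+r)>1$. So for some $n$, $M_n$ attains a minimum $M>1$ at a point $q$.

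The probability measure $M^{-1}e^{q\cdot(y-v\tau e_1)-r\tau}A_n$ has mean $\bar\zeta=(\bar\tau,v\bar\tau e_1)$ with $\bar\tau>0$, since $\nabla M_n(q)=0$. By Chebyshev's inequality,
\[
A^{*k}\big(B_{k^{2/3}}(k\bar\zeta)\big)\ge M^ke^{rk\bar\tau-O(k^{2/3})}.
\]
Covering this ball by $O(k^{N+1})$ unit balls, we find a unit ball with a lower bound of the same form. Now convolve with the power $A^{*k_0}$ given by Lemma \ref{smooth}(i) for $\rho=3$. As $M>1$, for large $k$ there is $\zeta=(\tau,y)=k\bar\zeta+O(k^{2/3})$ such that $A^{*(k+k_0)}$ dominates $2e^{r\tau}/|B_1|$ times Lebesgue measure on $B_2(\zeta)$.

By \eqref{iter} with $\ep=1/2$, we get $u\ge e^{r\tau}m(z)/|B_1|$ on $B_1(z+\zeta)$. This is the claim for $y'=y$, and symmetry gives the rest.
\end{proof}

\begin{lemma}\label{cone}
Let $m_0,\rho,\ep,M>0$ and $0<c'<c_*$. There is $T$ such that every upper solution $u\le M$ with $\int_{B_\rho(z_0)}u\ge m_0$ satisfies
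\[
u(z_0+(t,x))\ge u^*-\ep\quad\text{for }t\ge T,\ |x|\le c't.
\]
\end{lemma}

\begin{proof}
Take $z_0=0$ and $c'<c''<v<c_*$. Since
\[
\nu(\lambda)-\lambda v\ge\max\{\lambda(c_*-v),\ \nu(0)-\lambda v\},
\]
Lemma \ref{growth} applies with a small $r>0$, and we may arrange that $|y|>c''\tau$. At some $z_1\in B_\rho(0)$ we have $m(z_1)\ge m_1$, where $m_1>0$ does not depend on $u$. Then $m\ge m_1$ at all points $z_1+(n\tau,y^1+\dots+y^n)$ with $|y^j|=|y|$.

Every point of the cone $\{|x|\le c''t\}$ lies within a bounded distance of one of these points. By Lemma \ref{smooth}(i) and \eqref{iter}, $u\ge\delta_1>0$ on a fixed translate of this cone.

If $u\ge s$ on $B_{R}(z)$, then $u(z)\ge A(B_R(0))G(s)$. For large $R$, the iterates of $s\mapsto A(B_R(0))G(s)$ starting at $\delta_1$ converge to a limit larger than $u^*-\ep$. Hence $u\ge u^*-\ep$ at all points sufficiently far inside the translated cone, which proves the lemma.
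\end{proof}

\begin{lemma}\label{ray}
Let $\lambda\in(0,\lambda_*)$, $T_\lambda:=1/(c(\lambda)-\nu'(\lambda))$ and $\ep,\rho>0$. Let $u$ be an upper solution. If $l$ is large and $\int_{B_\rho(0,le_1)}u\ge e^{-\lambda l}$, then
\[
u(t,x)\ge u^*-\ep\quad\text{for }t\ge(1+\ep)T_\lambda l+\frac2{c_*}\big|x-c(\lambda)T_\lambda le_1\big|.
\]
\end{lemma}

\begin{proof}
Let $v=\nu'(\lambda)$. By convexity, $\nu(\lambda')\ge\lambda'v+\lambda/T_\lambda$ for all $\lambda'\ge0$. So Lemma \ref{growth} applies with any $r\in(0,\lambda/T_\lambda)$. We have $m\ge C^{-1}e^{-\lambda l}$ at some point of $B_\rho(0,le_1)$. After $\lambda l/(r\tau)+O(1)$ steps of size $(\tau,y)$ we reach a point where $m=\delta|B_1|$.

Take $r$ close to $\lambda/T_\lambda$ and $y/\tau$ close to $ve_1$. The distance from this point to
\[
\big(T_\lambda l,\ (1+vT_\lambda)le_1\big)=\big(T_\lambda l,\ c(\lambda)T_\lambda le_1\big)
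\]
is then at most any prescribed multiple of $l$, for large $l$. Apply Lemma \ref{cone} there with $c'=c_*/2$.
\end{proof}

\section{Long-time dynamical behaviour}

In Lemmas \ref{harnack}--\ref{conv} we fix $c\ge c_*$ and write
\[
\lambda=\lambda_c,\qquad\nu=\nu(\lambda)=\lambda c,\qquad\ell(t,x)=\lambda x_1-\nu t.
\]
We shall use the following condition: there is $\gamma_0>0$ such that for every small $\delta>0$,
\begin{equation}\label{Fl}
F(t,x)\le C_\delta\,e^{-(\lambda-\delta)x_1+(\nu-\gamma_0)t}.
\end{equation}
By (A2) we may decrease $\gamma_0$ so that $L(\lambda,\nu-\gamma_0)<\infty$.

\begin{lemma}[Harnack inequality]\label{harnack}
Let $u$ solve \eqref{DT}, where $F\ge0$ is bounded and satisfies \eqref{Fl}. For all $\ep,\rho>0$ there are $\eta,T>0$ such that
\[
u(z+\sigma)\ge\min\{1,e^{-\ell(\sigma)}\}\,u(z)-\ep
\]
whenever $|\sigma|\le\rho$, $t\ge T$ and $x_1\ge(c-\eta)t$. The numbers $\eta,T$ depend on $F$ only through $\|F\|_\infty$, $\gamma_0$ and the constants $C_\delta$.
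\end{lemma}

\begin{proof}
We may assume $\ep<1/4$. Since $L(\lambda,\nu)=1$, $e^{\ell}A$ is a probability measure. Let $(S_j)$ be the random walk with this step law and $S_0=0$. By Lemma \ref{smooth}(ii), fix $k$ such that
\begin{equation}\label{tv}
\PP(S_k-\sigma\in E)\ge\PP(S_k\in E)-\ep\quad\text{for all Borel $E$ and }|\sigma|\le\rho.
\end{equation}
Let $\delta_1$ be given by \eqref{iter} for these $k$ and $\ep$, and put $\theta_1:=G(\delta_1)/\delta_1<1$. Fix $|\sigma|\le\rho$ and set
\[
\kappa:=\min\{1,e^{-\ell(\sigma)}\},\qquad\tilde u:=u(\cdot+\sigma),\qquad D:=(\kappa u-\tilde u)^+.
\]

\textbf{Step 1:} A linear inequality for $D$.

Let $\theta:=G(u)/u\le1$, with $\theta=1$ where $u=0$, and define $\mathcal Kw:=A*(\theta w)$. Then $u=F+\mathcal Ku$. The function $w=\min\{\tilde u,\kappa u\}=\kappa u-D$ lies below both $\tilde u$ and $u$. The two monotonicity properties in (G) therefore give $G(\tilde u)\ge G(w)\ge\theta w$. Hence
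\[
\tilde u\ge\mathcal K(\kappa u-D)=\kappa u-\kappa F-\mathcal KD,
\]
and so $D\le F+\mathcal KD$. With $F_k:=\sum_{j<k}\mathcal K^jF$ we obtain
\begin{equation}\label{lin}
u=F_k+\mathcal K^ku,\qquad D\le F_k+\mathcal K^kD.
\end{equation}
Moreover,
\[
\mathcal K^kw(z)=\E\big[\Theta\,e^{-\ell(S_k)}w(z-S_k)\big],\qquad\Theta:=\prod_{j=1}^k\theta(z-S_j).
\]
For $z$ with $u(z)>0$, define
\[
\omega(\zeta):=\frac{e^{-\ell(\zeta)}u(z-\zeta)}{u(z)},\qquad
E_z:=\{\zeta:\ u(z-\zeta)\le\delta_1,\ \omega(\zeta)\ge1-\ep\}.
\]
By \eqref{lin}, $\E[\Theta\,\omega(S_k)]\le1$. We call $z$ \emph{good} if $\PP(S_k\in E_z)\ge1-\ep$, and \emph{bad} otherwise.

\textbf{Step 2:} At good points, $D\le4\ep u$.

By \eqref{iter} and \eqref{tv},
\begin{align*}
u(z+\sigma)&\ge(1-\ep)\,\E\big[e^{-\ell(S_k)}\min\{u(z+\sigma-S_k),\delta_1\}\big]\\
&\ge(1-\ep)^2e^{-\ell(\sigma)}u(z)\,\PP(S_k-\sigma\in E_z)\ \ge\ (1-4\ep)\kappa u(z).
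\end{align*}

\textbf{Step 3:} A strict upper solution at bad points.

Let $z$ be bad, and write $\omega=\omega(S_k)$. Since $\E[\Theta\omega]\le1$,
\[
1-\E[\Theta\sqrt\omega]\ge\tfrac12\E\big[1+\Theta\omega-2\Theta\sqrt\omega\big]
=\tfrac12\E\big[1-\Theta+\Theta(1-\sqrt\omega)^2\big].
\]
On the event $\{S_k\notin E_z\}$, which has probability greater than $\ep$, either $\Theta\le\theta_1$ or $\omega<1-\ep$. Hence
\[
\E[\Theta\sqrt\omega]\le1-\beta,\qquad\beta:=\frac\ep2\min\Big\{1-\theta_1,\ \frac{\ep^2}4\Big\}.
\]
For $0<\delta<\lambda$ and $0<\gamma\le\gamma_0$, put
\[
\psi(t,x):=e^{-(\lambda-\delta)x_1+(\nu-\gamma)t},\qquad\chi(\tau,y):=e^{-\delta y_1+\gamma\tau},
\]
so that $\psi(z-\zeta)=\psi(z)e^{\ell(\zeta)}\chi(\zeta)$. We have $\chi\le(1+e^{-\lambda y_1})e^{\gamma_0\tau}$, and this bound, evaluated at $S_k$, has expectation $L(\lambda,\nu-\gamma_0)^k+L(0,\nu-\gamma_0)^k<\infty$. By dominated convergence we can fix $\gamma$ and $\delta\le\gamma/(4c)$ so small that \eqref{Fl} holds and
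\[
\E\big[(\sqrt{\chi(S_k)}-1)^2\big]\le\beta^2/4.
\]
Using the Cauchy--Schwarz inequality and $\E[\Theta^2\omega]\le1$, we find at every bad point
\begin{equation}\label{bad}
\mathcal K^k\big(\sqrt{u\psi}\big)=\sqrt{u\psi}\ \E\big[\Theta\sqrt{\omega\,\chi(S_k)}\big]\le\Big(1-\frac\beta2\Big)\sqrt{u\psi}.
\end{equation}

\textbf{Step 4:} Comparison.

By \eqref{Fl} and $A*\psi=L(\lambda-\delta,\nu-\gamma)\psi$, we have $F_k\le C_1^2\psi$ for some $C_1$. Also $F_k\le u$, so $F_k\le C_1\sqrt{u\psi}$. Define
\[
\overline D:=4\ep u+\frac{2C_1}\beta\sqrt{u\psi}.
\]
At good points, and wherever $u=0$, we have $D\le\overline D$. At bad points, \eqref{lin} and \eqref{bad} give $\overline D\ge F_k+\mathcal K^k\overline D$. Therefore
\[
(D-\overline D)^+\le\mathcal K^k(D-\overline D)^+\le A^{*k}*(D-\overline D)^+\quad\text{on }\R^{1+N}.
\]
As $0\le D\le u$, Lemma \ref{exist}(i) yields $D\le\overline D$.

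With $\eta=\gamma/(4\lambda)$ we have $\psi\le e^{-\gamma t/2}$ for $t\geq0$ and $x_1\ge(c-\eta)t$. In that region $D\le4\ep\|u\|_\infty+Ce^{-\gamma t/4}$. Since $\ep$ was arbitrary, the lemma follows.
\end{proof}

Let $\mathcal W_c$ be the set of waves $\phi$ of speed $c$ for which $e^{\lambda\xi}\phi(\xi)$ is nondecreasing. Let $\mu$ be the image of $A$ under $(\tau,y)\mapsto y_1-c\tau$, so that \eqref{wave} reads $\phi=\mu*G(\phi)$. We have $\int e^{\lambda\eta}\mu(d\eta)=1$, and $\int e^{\alpha\eta}\mu(d\eta)>1$ for every $\alpha<\lambda$.

We shall use Deny's theorem \cite{De} in the following form. If the support of $\mu$ generates a dense subgroup of $\R$, then every continuous solution $w\ge0$ of $w=\mu*w$ is a nonnegative combination of the functions $e^{-\alpha\xi}$ with $\int e^{\alpha\eta}\mu(d\eta)=1$. There are at most two such $\alpha$.

\begin{lemma}\label{unique}
The elements of $\mathcal W_c$ are strictly decreasing, and any two are translates of each other.
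\end{lemma}

\begin{proof}
\textbf{Step 1:} Monotonicity and decay.

Let $\phi\in\mathcal W_c$. Then $\phi>0$. Suppose $\phi(\xi_0)=\phi(\xi_0+h)$ with $h>0$. As $G$ is strictly increasing, \eqref{wave} gives $\phi(\xi_0-\eta)=\phi(\xi_0+h-\eta)$ for all $\eta\in{\rm supp}\,\mu$, and hence for all $\eta$ in the semigroup generated by ${\rm supp}\,\mu$. This semigroup contains a negative number and, by Lemma \ref{smooth}(i), arbitrarily long intervals. So it contains a left half-line, and $\phi$ is eventually periodic. This contradicts $\phi>0=\phi(+\infty)$.

Next we claim that
\begin{equation}\label{ratio}
\phi(\xi+l)/\phi(\xi)\to e^{-\lambda l}\quad\text{as }\xi\to\infty,\text{ locally uniformly in }l.
\end{equation}
These ratios are locally equi-Lipschitz in $l$ and bounded by $\max\{1,e^{-\lambda l}\}$. By dominated convergence, any limit $w$ solves $w=\mu*w$. Also $w(0)=1$ and $e^{\lambda l}w(l)$ is nondecreasing. Since $\lambda$ is the smallest exponent in Deny's theorem, $w=e^{-\lambda l}$.

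\textbf{Step 2:} If $\phi_1,\phi_2\in\mathcal W_c$ and $\limsup_{\xi\to\infty}\phi_2/\phi_1>1$, then $\phi_2\ge\phi_1$.

Put $q:=(1-\phi_2/\phi_1)^+$ and $Pw:=\mu*(G(\phi_1)w)/\phi_1$. Then $q(-\infty)=0$ and $P1=1$. Since $G(\phi_2)\ge(1-q)G(\phi_1)$, we also have $q\le Pq$.

Suppose $M:=\sup q>0$. This supremum is not attained. Otherwise $M<1$, and $\phi_2\ge(1-M)\phi_1$ with equality at some point, whereas (G) gives
\[
\phi_2\ge\mu*G\big((1-M)\phi_1\big)>(1-M)\phi_1.
\]

Let $\alpha=\lambda/2$. Since $\int e^{\alpha\eta}\mu(d\eta)>1$, \eqref{ratio} provides $l_0,\beta>0$ and $\xi_1$ such that for $\xi\ge\xi_1$ and $l\ge0$,
\[
\int_{|\eta|\le l_0}\frac{G(\phi_1(\xi-\eta))}{\phi_1(\xi)}e^{-\alpha\eta}\mu(d\eta)\ge1+\beta,\qquad
\phi_1(\xi+l)\le e^{\alpha-\alpha l}\phi_1(\xi).
\]
For $h>\xi_1$, let $w(\xi)=e^{\alpha(\xi-h-l_0)}$ on $[\xi_1,h+l_0]$, and extend $w$ continuously by constants. Then $0<w\le1$, and on $[\xi_1,h]$,
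\[
Pw\ge(1+\beta)w,\qquad
P\mathbf 1_{(h+l,\infty)}\le\frac{R_0\phi_1(h+l)}{\phi_1}\le R_0e^{\alpha(1+l_0-l)}w.
\]
Fix $\delta\in(0,M)$, and then $l$ such that $2R_0e^{\alpha(1+l_0-l)}<\delta\beta$.

By \eqref{ratio} and the hypothesis, there are arbitrarily large $h$ with $q=0$ on $[h,h+l]$. For such $h$, large enough, the function $\hat q:=q+\delta w\le2$ attains its maximum over $(-\infty,h+l]$ at a point $\xi^*<h$. If $\xi^*\ge\xi_1$, then at $\xi^*$
\[
\hat q+\delta\beta w\le P\hat q\le\hat q+2P\mathbf 1_{(h+l,\infty)}<\hat q+\delta\beta w,
\]
which is impossible. So $\xi^*<\xi_1$. As $w$ is minimal there, $q(\xi^*)=\sup_{\xi\le h}q$. Letting $h\to\infty$ gives $M=\max_{\xi\le\xi_1}q$, a contradiction.

\textbf{Step 3:} Uniqueness.

Translate so that $\phi_1(0)=\phi_2(0)$. If $\limsup\phi_2/\phi_1>1$, then by \eqref{ratio} Step 2 applies to $\phi_2(\cdot+h)$ for small $h>0$. This gives $\phi_2(h)\ge\phi_2(0)$, contrary to Step 1. Hence $\liminf\phi_1/\phi_2\ge1$, and Step 2 gives $\phi_1(\cdot-h)\ge\phi_2$ for every $h>0$. Thus $\phi_1\ge\phi_2$, and the reverse inequality follows by symmetry.
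\end{proof}

\begin{lemma}\label{conv}
Consider a nonempty family of solutions of \eqref{DT} for which the following hold uniformly:
\begin{itemize}
\item[{\rm(a)}] $F\geq0$ is bounded, satisfies \eqref{Fl}, and $F(t,x)\to0$ as $x_1\to\infty$, uniformly in the other variables;
\item[{\rm(b)}] for each $\ep>0$ there is $R$ such that $u(t,re_1)\ge u^*-\ep$ for $R\le r\le(c-\ep)t$.
\end{itemize}
Then $\mathcal W_c$ contains a wave $\phi_c$ with $\phi_c(0)=u^*/2$. Put $X(t):=\sup\{r:u(t,re_1)\ge u^*/2\}$. As $t\to\infty$, uniformly over the family and locally uniformly in $(s,y)$,
\begin{gather}
X(t)/t\to c,\qquad u(t+s,X(t)e_1+y)\to\phi_c(y_1-cs),\label{loc}\\
\sup_{r\ge\sqrt t}|u(t,re_1)-\phi_c(r-X(t))|\to0,\qquad X(t+s)-X(t)\to cs.\label{unif}
\end{gather}
\end{lemma}

\begin{proof}
Since $\nu>\nu(\lambda-\delta)$, Lemma \ref{exist}(iii) gives $u\le C_\delta'e^{-(\lambda-\delta)x_1+\nu t}$. So for every $\ep>0$,
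\begin{equation}\label{ahead}
u(t,x)\to0\quad\text{as }t\to\infty,\text{ uniformly for }x_1\ge(c+\ep)t.
\end{equation}
With (b), this gives $X(t)/t\to c$. Let $\bar u$ be the limit, as $R\to\infty$, of the supremum of $u$ over $\{x_1\ge R\}$ and over the family. By (a), $\bar u\le R_0G(\bar u)$, so $\bar u\le u^*$.

\textbf{Step 1:} Local limits.

Let $u_n$ belong to the family, $t_n\to\infty$ and $r_n/t_n\to c$. Put $w_n(\sigma):=u_n((t_n,r_ne_1)+\sigma)$. By Lemma \ref{harnack},
\[
w_n(\sigma+\sigma')\ge\min\{1,e^{-\ell(\sigma')}\}\,w_n(\sigma)-o(1)
\]
locally uniformly in $\sigma,\sigma'$. In particular, $|w_n(\sigma+\sigma')-w_n(\sigma)|\le C|\sigma'|+o(1)$. So a subsequence converges locally uniformly to a continuous function $w$, which satisfies the same inequalities without the error term.

Taking $\ell(\sigma')=0$ shows that $w(s,y)=\phi(y_1-cs)$ for some $\phi$. The cases $\ell(\sigma')<0$ and $\ell(\sigma')>0$ show that $\phi$ is nonincreasing and $e^{\lambda\xi}\phi$ is nondecreasing. By (a) and dominated convergence, $\phi=\mu*G(\phi)$, and so $\phi(\pm\infty)\in\{0,u^*\}$. Thus $\phi\equiv0$, $\phi\equiv u^*$ or $\phi\in\mathcal W_c$.

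If $r_n=X_n:=X(t_n)$, where $X$ refers to $u_n$, then $\phi(0)=u^*/2$. So $\phi_c$ exists, and \eqref{loc} follows from Lemma \ref{unique}.

\textbf{Step 2:} Uniform convergence.

Suppose that the first limit in \eqref{unif} fails. By \eqref{loc} and $\bar u\le u^*$, there are $\ep\in(0,u^*)$, $u_n$ and $t_n,r_n\to\infty$ for which one of two cases occurs.

\underline{Case 1}: $r_n-X_n\to\infty$ and $u_n(t_n,r_ne_1)\ge\ep$. Then $r_n/t_n\to c$ by \eqref{ahead}. The limit $\phi$ in Step 1 is nonzero, so $\phi(-h)>u^*/2$ for some $h$. This gives $X_n\ge r_n-h$ for large $n$, a contradiction.

\underline{Case 2}: $X_n-r_n\to\infty$ and $u_n(t_n,r_ne_1)\le u^*-\ep$. Choose $h$ with $\phi_c(-h)>u^*-\ep$, and let
\[
r_n':=\sup\{r\le X_n-h:\ u_n(t_n,re_1)\le u^*-\ep\}\ge r_n.
\]
By (b), $r_n'/t_n\to c$, and by \eqref{loc}, $X_n-r_n'\to\infty$. The limit $\phi$ at $(t_n,r_n'e_1)$ satisfies $\phi(0)\le u^*-\ep$ and $\phi\ge u^*-\ep$ on $(0,\infty)$. Hence $\phi(+\infty)=u^*-\ep$, which is impossible.

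Finally, $u(t+s,(X(t)+cs)e_1)\to u^*/2$ by \eqref{loc}. Therefore $\phi_c(X(t)+cs-X(t+s))\to u^*/2$. The second limit in \eqref{unif} follows because $\phi_c$ is strictly decreasing.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{thmD}:} We take $\phi_c$ from Lemma \ref{conv}; its uniqueness among all waves is proved afterwards. Put $\lambda=\lambda_c$ and
\[
\lambda_-:=\liminf_{x\to\infty}\frac{-\ln\bar f(x)}x,\qquad\lambda_+:=\limsup_{x\to\infty}\frac{-\ln\bar f(x)}x.
\]
If $0<\lambda'\le\min\{\lambda_-,\lambda_*\}$, then $f\le C_\delta e^{-(\lambda'-\delta)x}$ on $\R$ for all small $\delta>0$. By (F) and the symmetry of $\Pi_t$, \eqref{Fl} then holds with $(\lambda',\nu(\lambda'))$ in place of $(\lambda,\nu)$. As in \eqref{ahead}, we conclude that
\begin{equation}\label{upper}
\limsup_{t\to\infty}X(t)/t\le c(\lambda').
\end{equation}
Clearly (i) implies (ii).

\textbf{Step 1:} (iii) implies (i).

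Condition (a) of Lemma \ref{conv} follows from $\lambda_-\ge\lambda$ and the tightness of $(\Pi_t)$. If $c=c_*$, then (b) follows from Lemma \ref{cone}, since $u\ge F$.

Let $c>c_*$, and take $\lambda'\in(\lambda,\lambda_*)$. By (iii), for every large $l$ there is $l'=(1+o(1))l$ with $f(l')\ge e^{-(\lambda+o(1))l}$. By (F), $\int_{B_\rho(0,l')}u\ge e^{-\lambda'l'}$. Given a large $x$, choose $l$ with $x=c(\lambda')T_{\lambda'}l$. Lemma \ref{ray} gives
\[
u(t,x)\ge u^*-\ep\quad\text{for }t\ge(1+\ep+o(1))\,x/c(\lambda').
\]
Since $\ep$ is arbitrary and $c(\lambda')\to c$ as $\lambda'\downarrow\lambda$, (b) holds. Now apply Lemma \ref{conv}.

\textbf{Step 2:} (ii) implies $\lambda_-\ge\lambda$.

Otherwise choose $\lambda'\in(\lambda_-,\lambda)$. By (F), $\int_{B_\rho(0,l)}u\ge e^{-\lambda'l}$ for arbitrarily large $l$. Lemma \ref{ray} then gives $\limsup X(t)/t\ge c(\lambda')>c$, a contradiction. This proves (iii) when $c=c_*$.

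\textbf{Step 3:} If $c>c_*$, then (ii) implies $\lambda_+\le\lambda$.

Suppose not. Then for some $\eta>0$ there are arbitrarily large $l$ with $\bar f(l)\le e^{-(1+2\eta)\lambda l}$. Let $\alpha>0$ be small. By Step 2, $f\le C_\alpha e^{-(\lambda-\alpha^2)x}$ on $\R$.

For $x\le l$ we use this bound directly. For $x>l$ we take its geometric mean with $\bar f(l)$, giving $\bar f(l)$ the weight $(\alpha-\alpha^2)/(\lambda-\alpha^2)$. This yields
\[
f(x)\le C_\alpha e^{(\alpha+\alpha^2)l-(\lambda+\alpha)x}+C_\alpha e^{-((1+2\eta)\alpha+O(\alpha^2))l-(\lambda-\alpha)x}.
\]
By (F) and Lemma \ref{exist}(iii), $u(t,x)$ obeys the same bound, with a larger $C_\alpha$ and with the two terms multiplied by $e^{(\nu(\lambda+\alpha)+\alpha^2)t}$ and $e^{(\nu(\lambda-\alpha)+\alpha^2)t}$ respectively.

Take $t=(1+\eta)T_\lambda l$ and $x=ct$. Since
\[
\nu(\lambda\pm\alpha)-(\lambda\pm\alpha)c=\mp\alpha/T_\lambda+o(\alpha),
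\]
both exponents equal $(-\eta\alpha+o(\alpha))l$. Fix $\alpha$ so small that both are negative. Then there is $\ep>0$ such that $X(t)\le(c-\ep)t$ along these times. This contradicts (ii), so $\lambda_-=\lambda_+=\lambda$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thmW}:} Equation \eqref{wave} involves only the $(\tau,y_1)$-marginal of $A$, so we may take $N=1$. If $\phi$ is a wave of speed $c$, then $\phi(x-ct)$ is an upper solution. Lemma \ref{cone} forces $c\ge c_*$.

Let $c\ge c_*$, $\lambda=\lambda_c$ and $\nu=\lambda c$. Take $f=\min\{1,e^{-\lambda x}\}$ and $F=\mathbf 1_{[0,1]}(t)f(x)$. Step 1 of the preceding proof shows that Lemma \ref{conv} applies, so $\mathcal W_c\ne\emptyset$. By Lemma \ref{unique}, it remains to show that every wave $\phi$ of speed $c$ belongs to $\mathcal W_c$.

As in Step 2 above, Lemma \ref{ray} applied to $\phi(x-ct)$ gives $\phi(\xi)\le C_\delta e^{-(\lambda-\delta)\xi}$ for all small $\delta>0$. The restriction of $\phi(x-ct)$ to $t\ge0$ solves \eqref{DT} with
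\[
F(t,x)=\int_{\{\tau>t\}}G\big(\phi(x-y-c(t-\tau))\big)A(d\tau,dy).
\]
Choose $\gamma_0>0$ with $L(\lambda,\nu-\gamma_0)<\infty$. If $\delta c\le\gamma_0$, then $e^{(\lambda-\delta)c(t-\tau)}\le e^{(\nu-\gamma_0)(t-\tau)}$ for $\tau>t$, and so
\[
F(t,x)\le C_\delta L(\lambda,\nu-\gamma_0)\,e^{-(\lambda-\delta)x+(\nu-\gamma_0)t}.
\]
Apply Lemma \ref{harnack} at $z=(t,ct+\xi)$ and let $t\to\infty$. We obtain $\phi(\xi+l)\ge e^{-\lambda l}\phi(\xi)$ for $l\ge0$, as required.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{thmN}:} For each pair $(\xi,e)$, apply an isometry taking $\xi$ to $0$ and $e$ to $e_1$. By (A1) this produces a family of solutions of \eqref{DT}. In the new coordinates, convexity gives ${\rm dist}(x,\Omega)\ge x_1$. Hence $f\le C_\delta e^{-(\lambda_*-\delta)x_1}$ uniformly over the family, and (F) yields condition (a) of Lemma \ref{conv} with $c=c_*$.

Also $\int_{B_\rho(0)}u\ge C^{-1}\inf_\Omega f$, so Lemma \ref{cone} yields (b) uniformly. The theorem follows from Lemma \ref{conv}.
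\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}:} Following \cite{ZZLD}, we solve the second equation of \eqref{sys} for fixed $x$:
\begin{equation}\label{V}
V(t,x)=e^{-bt}V_0(x)+\int_0^te^{-bs}g(U(t-s,x))\,ds.
\end{equation}
Define measures on $\R^N$ by
\[
P_t:=e^{-(d+a)t}\sum_{n\ge0}\frac{(dt)^n}{n!}J^{*n},\qquad W_t:=p\int_0^te^{-b(t-s)}P_s\,ds.
\]
Inserting \eqref{V} in Duhamel's formula for $U$ gives \eqref{DT} with
\[
G=g/g'(0),\qquad A=g'(0)W_\tau(dy)\,d\tau,\qquad F=P_t*U_0+W_t*V_0.
\]
The singular part of $A$ is carried by $\{y=0\}$. With $\nu_0(\lambda):=d\int e^{\lambda y_1}J\,dy-d-a$, we have
\[
L(\lambda,\nu)=\frac{pg'(0)}{(\nu+b)(\nu-\nu_0(\lambda))}\quad\text{for }\nu>\max\{-b,\nu_0(\lambda)\}.
\]
So $R_0=pg'(0)/(ab)>1$, and (A1), (A2) and (G) hold.

Take $\Pi_t=P_t+W_t$. Its mass tends to $0$ as $t\to\infty$, so the family is bounded and tight. Moreover,
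\[
\int e^{\lambda y_1}\Pi_t(dy)\le(1+pt)e^{\max\{-b,\nu_0(\lambda)\}t},\qquad\max\{-b,\nu_0(\lambda)\}<\nu(\lambda).
\]
Since $P_t\ge e^{-(d+a)t}\delta_0$, we have $F\ge C^{-1}f$ for $1\le t\le2$. Together with the assumption on $f$, this proves (F). The convergence of $V$ follows from \eqref{V}, \eqref{loc} and \eqref{unif} by dominated convergence.
\hfill$\Box$

\end{document}
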